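# Two binomial identities and the Kalinov–Mandelshtam theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R_+(\alpha)$ be the set of nonnegative integer combinations of the numbers $\binom{\alpha}{k}$. Kalinov and Mandelshtam proved that $R_+(\alpha)$ is a ring exactly when $\alpha$ is algebraic and not a nonnegative integer, and they described this ring by valuations and by generators. We give a short proof of all three statements. The ring property comes from one recurrence. The description by valuations comes from an explicit integer-valued polynomial with a prescribed value at $\alpha$.

## 1. Introduction

Write $\mathbb N=\{0,1,2,\dots\}$. For $\alpha\in\mathbb C$ put

$$
R_+(\alpha)=\sum_{k\ge0}\mathbb N\binom{\alpha}{k},\qquad 
R(\alpha)=\sum_{k\ge0}\mathbb Z\binom{\alpha}{k}.
$$

For algebraic $\alpha$, let $K=\mathbb Q(\alpha)$ and let $\mathcal O$ be its ring of integers. Call a nonzero prime ideal $\mathfrak p$ of $\mathcal O$ *split* if its ramification index $e_{\mathfrak p}$ and residue degree $f_{\mathfrak p}$ over $\mathbb Q$ are both $1$. Let $\mathcal P$ be the set of split primes with $v_{\mathfrak p}(\alpha)\ge0$.

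**Theorem** (Kalinov–Mandelshtam [KM, Theorems 1.3–1.5]).

**(A)** *$R_+(\alpha)$ is a ring if and only if $\alpha$ is algebraic and $\alpha\notin\mathbb N$.*

*For such $\alpha$, the following hold.*

**(B)** *$R_+(\alpha)=\{\beta\in K: v_{\mathfrak p}(\beta)\ge0\text{ for all }\mathfrak p\in\mathcal P\}$. In particular, $\mathcal O\subseteq R_+(\alpha)$.*

**(C)** *$R_+(\alpha)=\mathcal O[\alpha,\theta_2,\theta_3,\theta_5,\dots]$, where the $\theta_p$ are the explicit elements of [KM, Definition 6.1], recalled in Section 4.*

### Previous work

Harman and Kalinov [HK] introduced $R_+(\alpha)$ and computed it for rational $\alpha$. They showed that, for $t,t'\notin\mathbb N$, a symmetric monoidal functor $\operatorname{Rep}(S_t)\to\operatorname{Rep}(S_{t'})$ exists exactly when $t\in R_+(t')$. Hu treated $\alpha=\sqrt2$, as reported in [KM].

The only proof of the full theorem known to me is in [KM]. It proves (A) through inequalities and asymptotics for the binomial-basis coefficients of $x^kF(x)$, where $F$ is the minimal polynomial of $\alpha$, followed by interpolation and a comparison of growth rates. Its proof of (B) has five steps:

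1. $R_+(\alpha)$ is closed under taking binomial coefficients.
2. A norm argument gives $\mathcal O\subseteq R_+(\alpha)$.
3. The rings between $\mathcal O$ and $K$ are classified.
4. The valuations of $\binom{\alpha}{k}$ are estimated at split and nonsplit primes, for integral $\alpha$.
5. The result is extended to nonintegral $\alpha$.

The analogue of (B) for $R(\alpha)$ can also be deduced from the classical description of the prime ideals and localizations of the ring of integer-valued polynomials [CC, Propositions V.2.7 and VI.1.9], summarized in [CP, §1]. That route places the work in those structure theorems and does not give (A).

### What is new

The contribution is the proof of (A) and (B).

- Part (A) follows by downward induction from the recurrence (2). The only estimate needed is that a polynomial with positive leading coefficient is eventually positive.
- For (B), if $\beta=g(\alpha)$ with $g\in\mathbb Q[x]$ satisfies the valuation conditions, we show that
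$$
g(x)\binom{F(x)+M-1}{M-1}
$$
is integer-valued for a suitable $M$. Its value at $\alpha$ is visibly $\beta$. This replaces all five steps above and needs no structure theory of integer-valued polynomials.

The identities behind both arguments are classical. Part (C) is then a short verification, in which the valuations of the generators are computed as in [KM]. No result of [KM], [HK], [CC] or [CP] is assumed.

### Standard facts

Let $\Delta f(x)=f(x+1)-f(x)$. For $f\in\mathbb Q[x]$ and $n\in\mathbb Z$, Newton's formula reads

$$
f(x)=\sum_{j=0}^{\deg f}\Delta^jf(n)\binom{x-n}{j}. \tag{1}
$$

Taking $n=0$ shows that the ring $\operatorname{Int}(\mathbb Z)=\{f\in\mathbb Q[x]:f(\mathbb Z)\subseteq\mathbb Z\}$ is the $\mathbb Z$-span of the $\binom xk$. Hence

$$
R(\alpha)=\{f(\alpha):f\in\operatorname{Int}(\mathbb Z)\},
$$

and this is a ring. By continuity, every $f\in\operatorname{Int}(\mathbb Z)$ maps the $p$-adic integers $\mathbb Z_p$ into $\mathbb Z_p$.

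For algebraic $\alpha$, we let $F\in\mathbb Z[x]$ be its minimal polynomial, scaled to have integer coefficients and positive leading coefficient. Put $d=\deg F$.

## 2. Proof of (A)

**Proposition 1.** *If $\alpha$ is algebraic and $\alpha\notin\mathbb N$, then $R_+(\alpha)=R(\alpha)$.*

*Proof.* Put $b_n=\binom{\alpha}{n}$. We must show that $-b_n\in R_+(\alpha)$ for every $n\in\mathbb N$. Since $F$ is irreducible and $\alpha\notin\mathbb N$, the integer $F(n)$ is nonzero. It therefore suffices to show that $-|F(n)|\,b_n\in R_+(\alpha)$, because we can then add $(|F(n)|-1)\,b_n$.

Multiply formula (1) for $F$ by $\binom xn$, use $\binom xn\binom{x-n}{j}=\binom{n+j}{j}\binom{x}{n+j}$, and set $x=\alpha$. This gives

$$
-F(n)\,b_n=\sum_{j=1}^{d}\binom{n+j}{j}\,\Delta^jF(n)\;b_{n+j}. \tag{2}
$$

The polynomials $F,\Delta F,\dots,\Delta^dF$ have positive leading coefficients, so their values at all large $n$ are positive integers. For those $n$, equation (2) proves the claim.

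Now use downward induction. Suppose that $-b_m\in R_+(\alpha)$ for all $m>n$. Then $R_+(\alpha)$ contains every integer combination of $b_{n+1},\dots,b_{n+d}$. By (2) it contains both $F(n)b_n$ and $-F(n)b_n$, which proves the claim for $n$. ∎

Since $R(\alpha)$ is a ring, this proves the "if" part of (A).

Conversely, if $\alpha\in\mathbb N$, then $R_+(\alpha)=\mathbb N$ is not a ring. If $\alpha$ is transcendental, a relation $-1=\sum a_k\binom{\alpha}{k}$ with $a_k\in\mathbb N$ would be a polynomial identity. Evaluating it at $0$ would give $a_0=-1$, which is impossible. This proves (A). ∎

## 3. Proof of (B)

**Proposition 2.** *Let $\alpha$ be algebraic and $g\in\mathbb Q[x]$. Then $g(\alpha)\in R(\alpha)$ if and only if*

$$
g(z)\in\mathbb Z_p\quad\text{for every prime $p$ and every root $z\in\mathbb Z_p$ of $F$.} \tag{$*$}
$$

*Proof.* Suppose that $g(\alpha)=f(\alpha)$ with $f\in\operatorname{Int}(\mathbb Z)$. Then $F$ divides $g-f$ in $\mathbb Q[x]$, so $g(z)=f(z)\in\mathbb Z_p$ at every root $z\in\mathbb Z_p$ of $F$.

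Conversely, assume $(*)$ and put

$$
C_p=\{z\in\mathbb Z_p: g(z)\notin\mathbb Z_p\}.
$$

Since $\mathbb Z_p$ is open in $\mathbb Q_p$, the set $C_p$ is closed in $\mathbb Z_p$, hence compact. By $(*)$ it contains no root of $F$, so $g/F$ is $p$-adically bounded on it. Moreover, $C_p$ is empty unless $p$ is one of the finitely many primes dividing the denominator of a coefficient of $g$. Hence there is a single integer $M\ge1$ such that

$$
\frac{M\,g(z)}{F(z)}\in\mathbb Z_p\qquad\text{for all $p$ and all $z\in C_p$.}
$$

Define $f\in\mathbb Q[x]$ by

$$
f(x)=g(x)\binom{F(x)+M-1}{M-1}=\frac{M\,g(x)}{F(x)}\binom{F(x)+M-1}{M}. \tag{3}
$$

The two expressions agree because $\binom{t+M-1}{M}=\frac tM\binom{t+M-1}{M-1}$. The first one gives $f(\alpha)=g(\alpha)$.

Let $n\in\mathbb Z$ and let $p$ be a prime. Both binomial coefficients in (3) are integers at $x=n$. If $n\notin C_p$, the first expression shows that $f(n)\in\mathbb Z_p$. If $n\in C_p$, the second one does. So the rational number $f(n)$ lies in every $\mathbb Z_p$, and is an integer. Thus $f\in\operatorname{Int}(\mathbb Z)$ and $g(\alpha)=f(\alpha)\in R(\alpha)$. ∎

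It remains to restate $(*)$ in terms of prime ideals. As in [KM], we use the textbook correspondence between primes and embeddings [N, Chapter II, §8]. Normalize the valuation on $\overline{\mathbb Q}_p$ by $v_p(p)=1$.

> Each embedding $\sigma:K\to\overline{\mathbb Q}_p$ determines a prime $\mathfrak p$ above $p$ with $v_{\mathfrak p}=e_{\mathfrak p}\cdot(v_p\circ\sigma)$ and $[\mathbb Q_p(\sigma\alpha):\mathbb Q_p]=e_{\mathfrak p}f_{\mathfrak p}$. Every prime above $p$ arises in this way.

Thus $\mathfrak p$ is split exactly when $\sigma\alpha\in\mathbb Q_p$, and $\mathfrak p\in\mathcal P$ exactly when $\sigma\alpha\in\mathbb Z_p$.

Write any $\beta\in K$ as $g(\alpha)$ with $g\in\mathbb Q[x]$. The numbers $\sigma\alpha$ are precisely the roots of $F$ in $\overline{\mathbb Q}_p$, and $\sigma\beta=g(\sigma\alpha)$. So $(*)$ says exactly that $v_{\mathfrak p}(\beta)\ge0$ for all $\mathfrak p\in\mathcal P$. Propositions 1 and 2 now give (B). ∎

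## 4. Proof of (C)

Let $\alpha\notin\mathbb N$ be algebraic. Call $\mathfrak p$ a *pole* of a set $X\subseteq K$ if $v_{\mathfrak p}(\xi)<0$ for some $\xi\in X$. The next lemma follows from (B) by a standard localization argument.

**Lemma 3.** *If the poles of $X$ are exactly the primes outside $\mathcal P$, then $\mathcal O[X]=R_+(\alpha)$.*

*Proof.* By (B), $\mathcal O[X]\subseteq R_+(\alpha)$. Conversely, let $\beta\in R_+(\alpha)$ and let $\mathfrak p$ be a maximal ideal of $\mathcal O$. There is a nonzero $a\in\mathcal O[X]$ with $v_{\mathfrak p}(a)\le v_{\mathfrak p}(\beta)$. Indeed, take $a=1$ if $\mathfrak p\in\mathcal P$, and otherwise take a high power of an element of $X$ with negative valuation at $\mathfrak p$.

Then $\beta/a=r/s$ with $r,s\in\mathcal O$ and $s\notin\mathfrak p$, so $s\beta=ra\in\mathcal O[X]$. Hence the ideal $\{s\in\mathcal O:s\beta\in\mathcal O[X]\}$ lies in no maximal ideal, and so it contains $1$. ∎

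We now recall the generators of [KM]. Let $\theta=\delta\alpha$, where $\delta$ is the least positive integer for which $\delta\alpha\in\mathcal O$. Fix a prime $p$. Let $z_1,\dots,z_q$ be the conjugates of $\theta$ in $\mathbb Q_p$; they lie in $\mathbb Z_p$. Let $Y$ be the set of its other conjugates in $\overline{\mathbb Q}_p$. Let $k\ge1$ be the least integer such that the $z_i$ are distinct modulo $p^k$. Put

$$
k_i=\sum_{j\ne i}v_p(z_i-z_j),\qquad 
N=\Big\lceil\max_{y\in Y,\ z\in\mathbb Z_p}v_p(y-z)\Big\rceil,\qquad 
E=k+qN+\max_i k_i,
$$

with empty maxima read as $0$. The number $N$ is finite because $\mathbb Z_p$ is compact and disjoint from $Y$. It is nonnegative because $\theta$ is integral. Choose integers $r_i$ with $v_p(z_i-r_i)=E-k_i$, and set

$$
\theta_p=p^{-E}\prod_{i=1}^q(\theta-r_i).
$$

Clearly $\theta_p$ has no pole away from $p$. Let $\mathfrak p$ lie above $p$, with a corresponding embedding $\sigma$.

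- If $\mathfrak p$ is not split, then $\sigma\theta\in Y$. Hence $v_p(\sigma\theta_p)\le qN-E<0$.
- If $\mathfrak p$ is split, then $\sigma\theta=z_i$ for some $i$. For $j\ne i$ we have $v_p(z_j-r_j)\ge k>v_p(z_i-z_j)$, so $v_p(z_i-r_j)=v_p(z_i-z_j)$. Hence $v_p(\sigma\theta_p)=(E-k_i)+k_i-E=0$.

The poles of $\{\alpha,\theta_2,\theta_3,\theta_5,\dots\}$ are therefore the nonsplit primes together with the poles of $\alpha$. These are exactly the primes outside $\mathcal P$, so Lemma 3 gives (C). ∎

## 5. An example and an extension

**Example.** For $\alpha=\sqrt2$ and $F=x^2-2$, recurrence (2) is

$$
-(n^2-2)\,b_n=(n+1)(2n+1)\,b_{n+1}+(n+1)(n+2)\,b_{n+2}.
$$

It gives $-b_n\in R_+(\sqrt2)$ at once for $n\ge2$. Two downward steps then give $-b_1$ and $-b_0=-1$. For $g=\frac12$ we can take $M=4$ in (3). This produces the integer-valued polynomial $\frac12\binom{x^2+1}{3}$, whose value at $\sqrt2$ is $\frac12$.

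**Arbitrary polynomials.** Irreducibility of $F$ entered Propositions 1 and 2 in only two ways. It ensured that $F$ has no root in $\mathbb N$, and that $F$ divides every rational polynomial vanishing at $\alpha$. Both proofs therefore apply unchanged to the class $\alpha$ of $x$ in $\mathbb Q[x]/(F)$, and give the following.

**Corollary 4.** *Let $F\in\mathbb Q[x]$ be nonconstant with no root in $\mathbb N$; it may be reducible or have repeated roots. A polynomial $g\in\mathbb Q[x]$ is congruent modulo $F$ to a nonnegative integer combination of the $\binom xk$ if and only if it satisfies $(*)$.*

The case $g=-1$ says that $F$ divides some polynomial $1+\sum a_k\binom xk$ with all $a_k\in\mathbb N$. This recovers the main technical result of [KM], its Theorem 4.9.
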